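\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}
\title[The range of the Pythagorean and projection theorems]
{The range of the Pythagorean and projection theorems for singular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima and Ohmoto proved the extended Pythagorean theorem and the projection theorem for dually flat spaces whose metric may degenerate. We drop flatness and ask where these theorems hold, for any choice of divergence. On a {\em quasi-Codazzi manifold} of dimension at least two whose metric is non-degenerate on a dense set, a Pythagorean divergence exists locally if and only if the curvature is {\em piecewise constant}. The existence part allows arbitrary degeneracy. For the projection theorem we give necessary and sufficient conditions in terms of Jacobi operators. One characterizes the integrability of the inverse exponential map, a problem left open by Ay and Amari, and we show that this property is self-dual. The other characterizes the existence of a divergence with the geodesic projection property, for positive definite metrics in dimension at least three.
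\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}

Most applications of the {\em dually flat structure} rest on two properties of its divergence, the {\em extended Pythagorean theorem} and the {\em projection theorem} (Amari-Nagaoka \cite{AN}). Nakajima-Ohmoto \cite{NO} showed that neither needs a non-degenerate metric. They replace the tangent bundle by two mutually dual flat {\em coherent tangent bundles}, and prove both theorems on the resulting {\em quasi-Hessian manifolds}. Kayo \cite{K1} then allowed these bundles to be curved, which gives {\em quasi-Codazzi manifolds}, the singular version of statistical manifolds. In the present paper we ask on which of them the two theorems hold, when the divergence may be chosen freely.

For the Pythagorean theorem the answer is complete. Let $M$ have dimension at least two, and let $\Sigma$ be the locus where the metric degenerates.
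\begin{quote}
{\em If $M\setminus\Sigma$ is dense, then the Pythagorean theorem holds locally for some divergence if and only if the curvature is piecewise constant} (Theorem \ref{main}).
\end{quote}
The `if' part holds for arbitrary $\Sigma$, together with the projection theorem (Theorems \ref{cosine}, \ref{exist}); curvature zero is the case treated in \cite{NO}. The `only if' part persists when addition is replaced by any smooth law, and the divergence is unique near each point outside $\Sigma$ (Theorem \ref{unique}). Neither the density assumption nor the word `piecewise' can be removed (Example \ref{sharp}).

The projection theorem has a wider range, since the Gauss lemma gives it on every Riemannian manifold. We show that it is governed by the self-adjointness of the Jacobi operator at one point of a geodesic with respect to the metric at {\em another} point. On the whole tangent space, this condition is equivalent to the inverse exponential map being a gradient. It then passes to the dual connection, with the same divergence (Theorem \ref{gradient}). On the normal space of the geodesic, it is equivalent to the existence of a divergence with the projection property, provided the metric is positive definite and the dimension is at least three (Theorem \ref{plain}).

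The closest earlier results are the following.
\begin{itemize}
\item[-] For non-degenerate metrics of constant curvature, Kurose \cite{Ku} proved a Pythagorean theorem for his geometric divergence, and Wong \cite{W} proved an additive version for logarithmic divergences. Wong-Yang \cite{WY} read off the curvature of these spaces from the divergence between a geodesic and a dual geodesic. We know of no earlier converse, even for non-degenerate metrics.
\item[-] Kayo \cite{K2} studied projectively flat coherent tangent bundles, and showed that the geometric divergence of a possibly degenerate equiaffine immersion is a weak contrast function. Our \S\ref{sec:3} adapts the method of \cite{DNV,Ku,K2} to models where neither bundle is the tangent bundle.
\item[-] Ay-Amari \cite{AA} defined a divergence by integrating the inverse exponential map, and proved the integrability of that map in several cases. Henmi-Kobayashi \cite{HK} gave sufficient curvature conditions for a related function to be a potential. Felice-Ay \cite[\S I]{FA} record the general problem as open. Recently Navas \cite{Na} decided it for the $\alpha$-connections of the probability simplex.
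\end{itemize}

We fix the definitions in \S\ref{sec:2}, construct the divergence in \S\ref{sec:3}, and prove the converse in \S\ref{sec:4}. The projection criteria occupy \S\ref{sec:5}, and \S\ref{sec:6} states what remains open. Everything is of class $C^\infty$ and $n=\dim M\ge2$. For a function of two points, $d_1$ and $d_2$ are the differentials in the first and second point.

\section{Quasi-Codazzi structure}\label{sec:2}

\subsection{Coherent tangent bundles and curvature}

\begin{dfn}(\cite{K1})
A {\em quasi-Codazzi structure} on $M$ consists of mutually dual vector bundles $E,E'$ of rank $n$, dual connections $\nabla^E,\nabla^{E'}$, and bundle maps $\Phi:TM\to E$, $\Phi':TM\to E'$ such that
\begin{enumerate}
\item[(i)] $\Phi\oplus\Phi'$ is injective, and $h(X,Y):=\la\Phi X,\Phi'Y\ra$ is symmetric;
\item[(ii)] $d^\nabla\Phi=0$ and $d^\nabla\Phi'=0$, where $d^\nabla$ is the exterior covariant derivative.
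\end{enumerate}
Its cubic tensor is $C(X,Y,Z)=\la\Phi Z,\nabla^{E'}_X\Phi'Y\ra-\la\nabla^E_X\Phi Y,\Phi'Z\ra$.
\end{dfn}

The flat case is the quasi-Hessian structure \cite{K1}. Outside the degeneracy locus $\Sigma$ of $h$, both $\Phi$ and $\Phi'$ are invertible. There they transfer the two connections to torsion-free dual connections $\nabla,\nabla^*$ on $TM$ with $C=\nabla h$, so $M\setminus\Sigma$ is a statistical manifold.

Let $R$ be the curvature of $\nabla^E$, and put
$$Q(X,Y)\xi=\la\xi,\Phi'Y\ra\Phi X-\la\xi,\Phi'X\ra\Phi Y,\qquad
\Sigma_0=\{p\mid \Phi_p=0\ \text{or}\ \Phi'_p=0\}.$$
The set $\Sigma_0\subset\Sigma$ is closed, and $h$ vanishes entirely on it.

\begin{dfn}
$M$ has {\em constant curvature} if $R=\kappa Q$ for a constant $\kappa$. It has {\em piecewise constant curvature} if $R=\kappa Q$ on $M$ for a function $\kappa$ which is locally constant on $M\setminus\Sigma_0$. We set $\kappa=0$ on $\Sigma_0$ in the latter case.
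\end{dfn}

The two notions agree if $M\setminus\Sigma_0$ is connected. Both are unchanged when $(E,\Phi)$ and $(E',\Phi')$ are exchanged, because the curvature of $\nabla^{E'}$ is the negative transpose of $R$.

\begin{lem}\label{dense}
Suppose that $M\setminus\Sigma$ is dense and each of its components has constant curvature. Then $M$ has piecewise constant curvature.
\end{lem}

\begin{proof}
First, $Q$ vanishes exactly on $\Sigma_0$. Indeed, suppose $\Phi X\otimes\Phi'Y=\Phi Y\otimes\Phi'X$ for all $X,Y\in T_pM$. If $\Phi_p$ is injective, independent $X,Y$ give $\Phi'_p=0$. Otherwise take $0\ne X\in\ker\Phi_p$; then $\Phi'X\ne0$, so $\Phi_p=0$.

By continuity, $R=\kappa Q$ on $M\setminus\Sigma_0$ with $\kappa$ smooth and $d\kappa=0$. Let $z\in\Sigma_0$, and choose $x_j\notin\Sigma_0$ converging to $z$ in a chart. Let $y_j$ be the first point of $\Sigma_0$ on the segment from $x_j$ to $z$. As $\kappa$ is constant on $[x_j,y_j)$, we have $R=0$ at $y_j$, hence at $z$.
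\end{proof}

\subsection{Geodesic-like curves and divergences}

\begin{dfn}
An {\em $e$-curve} is a curve $c:[0,1]\to M$ with a non-zero parallel section $e$ of $E$ along $c$ such that $\Phi\dot c=fe$ for a function $f$. An {\em $m$-curve} is defined likewise by $\Phi'\dot c=gm$, with $m$ a non-zero parallel section of $E'$. A {\em right triangle} $(p,q,r)$ consists of an $e$-curve from $p$ to $q$ and an $m$-curve from $q$ to $r$ with $\la e,m\ra=0$ at $q$.
\end{dfn}

Outside $\Sigma$ these curves are the reparametrized geodesics of $\nabla$ and $\nabla^*$. They include the curves of \cite[\S4.1]{NO}. For such a curve, $w=\Phi\dot c$ satisfies $w\wedge\dot w=0$ in a parallel frame and has only zeros of finite order. So the line $\R w$ extends continuously over the zeros and is constant.

We use Eguchi's notation \cite{Eg}: for instance, $\D[XY|Z]$ is the restriction of $X_pY_pZ_q\D(p,q)$ to the diagonal.

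\begin{dfn}
A {\em divergence} on an open set $U$ is a function $\D:U\times U\to\R$ which vanishes to first order on the diagonal and satisfies $\D[X|Y]=-h(X,Y)$. It is {\em Pythagorean} if
$$\D(p,r)=\D(p,q)+\D(q,r)$$
for every right triangle lying in $U$. The two {\em projection properties} are:
\begin{itemize}
\item[(P$_e$)] for every $e$-curve in $U$ from $p$ to $q$, $\;d_2\D(p,q)=\ell\,\la e,\Phi'\,\cdot\,\ra$ for some $\ell\in\R$;
\item[(P$_m$)] for every $m$-curve in $U$ from $q$ to $r$, $\;d_1\D(q,r)=\ell\,\la\Phi\,\cdot\,,m\ra$ for some $\ell\in\R$.
\end{itemize}
\end{dfn}

An $e$-curve is {\em orthogonal} at $q$ to a submanifold $S$ if $\la e,\Phi'T_qS\ra=0$. Thus (P$_e$) says that orthogonality makes $q$ a critical point of $\D(p,\cdot)|_S$, and the converse holds when $\ell\ne0$. The meaning of (P$_m$) is dual.

\section{Divergence on curved singular models}\label{sec:3}

\subsection{Developing maps}
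Let $U\subset M$ be connected, simply connected and open. Suppose that an $E'$-valued $1$-form $A$ on $U$ satisfies
\begin{equation}\label{pf}
\begin{gathered}
R(X,Y)\xi=\la\xi,AY\ra\Phi X-\la\xi,AX\ra\Phi Y,\\
d^\nabla A=0,\qquad \la\Phi X,AY\ra=\la\Phi Y,AX\ra.
\end{gathered}
\end{equation}
These are the equations of projective flatness in \cite[\S3]{K2}. For constant curvature we take $A=\kappa\Phi'$.

On $E\oplus\R$ consider the connection $(\xi,a)\mapsto(\nabla^E_X\xi+a\Phi X,\;Xa-\la\xi,AX\ra)$. Its curvature acts by
\begin{align*}
(\xi,0)&\mapsto\bigl(R(X,Y)\xi-\la\xi,AY\ra\Phi X+\la\xi,AX\ra\Phi Y,\;-\la\xi,d^\nabla A(X,Y)\ra\bigr),\\
(0,1)&\mapsto\bigl(d^\nabla\Phi(X,Y),\;\la\Phi X,AY\ra-\la\Phi Y,AX\ra\bigr),
\end{align*}
so it is flat, and it identifies all fibers with one vector space $V$. Let $x:U\to V$ be the section $(0,1)$, and let $\nu:U\to V^*$ be the projection to $\R$. Then $\la x,\nu\ra=1$, $E=\ker\nu$, and $E'$ is the annihilator of $x$. For sections $\xi$ of $E$ and $\eta$ of $E'$,
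\begin{equation}\label{str}
dx=\Phi,\quad d\xi=\nabla^E\xi-\la\xi,A\ra x,\quad d\nu=A,\quad d\eta=\nabla^{E'}\eta-\la\Phi,\eta\ra\nu.
\end{equation}
The first two formulas restate the connection, and the last two follow by duality. By the last one and the symmetry of $h$, the $V^*$-valued form $\Phi'$ is closed. Write $\Phi'=d\psi$ and define
$$\rho(p,q)=\la x(p),\psi(p)-\psi(q)\ra,\qquad u(p,q)=\la x(p),\nu(q)\ra .$$

\begin{prop}\label{rho}
$\rho$ is a divergence satisfying {\rm(P$_e$)} and $C(X,Y,Z)=\rho[XY|Z]-\rho[Z|XY]$. For an $e$-curve from $p$ to $q$ there is $b\in\R$ with
\begin{equation}\label{eplane}
x(p)=u(p,q)\,x(q)+b\,e(q),\qquad d_2\rho(p,q)=-b\,\la e,\Phi'\,\cdot\,\ra.
\end{equation}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{drho}
d_1\rho(p,q)=\la\Phi_p\,\cdot\,,\psi(p)-\psi(q)\ra,\qquad d_2\rho(p,q)=-\la x(p),\Phi'_q\,\cdot\,\ra,
\end{equation}
and both vanish on the diagonal. Mixed derivatives of $\rho$ are those of $-\la x(p),\psi(q)\ra$. So (\ref{str}) gives $\rho[X|Y]=-h(X,Y)$ and
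$$\rho[XY|Z]=-\la\nabla^E_X\Phi Y,\Phi'Z\ra,\qquad \rho[Z|XY]=-\la\Phi Z,\nabla^{E'}_X\Phi'Y\ra.$$
Along an $e$-curve, $\dot x=fe$ and $\dot e\in\R x$, so $x\wedge e$ is constant. Hence $x(p)$ is a combination of $x(q)$ and $e(q)$. Pairing with $\nu(q)$ gives the first coefficient, and (\ref{drho}) gives the rest.
\end{proof}

\subsection{Pythagorean and projection theorems}
Suppose now that $A$ is, at each point, a scalar multiple of $\Phi'$. Along an $m$-curve, (\ref{str}) gives $\dot\nu\in\R m$ and $\dot m\in\R\nu$. Therefore
\begin{equation}\label{mplane}
m\wedge\nu\ \text{ is constant along every $m$-curve.}
\end{equation}

\begin{thm}\label{cosine}{\bf (Global Pythagorean Theorem)}
Let $M$ be a connected, simply connected quasi-Codazzi manifold of constant curvature $\kappa$, with arbitrary $\Sigma$. Then $\rho:M\times M\to\R$ satisfies {\rm(P$_e$)} and {\rm(P$_m$)}, and for every right triangle
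$$\rho(p,r)=\rho(p,q)+\rho(q,r)-\kappa\,\rho(p,q)\rho(q,r).$$
\end{thm}

\begin{proof}
Since $\nu-\kappa\psi$ is constant, $u=1-\kappa\rho$. Take an $m$-curve from $q$ to $r$. By $\dot\psi=gm$ and (\ref{mplane}), the vector $\psi(q)-\psi(r)$ lies in the span of $\nu(q)$ and $m(q)$. Pairing with $x(q)$, we get
$$\psi(q)-\psi(r)=\rho(q,r)\,\nu(q)+b'm(q)$$
for some $b'$. With (\ref{drho}) this proves (P$_m$). For an $e$-curve from $p$ to $q$, (\ref{eplane}) yields
$$\rho(p,r)-\rho(p,q)=\la x(p),\psi(q)-\psi(r)\ra=u(p,q)\rho(q,r)+bb'\la e,m\ra .$$
The last term vanishes for a right triangle.
\end{proof}

For $\kappa=0$ and a Legendre submanifold with coordinates $(\bx,\bp,z)$, we may take $x=(\bx,1)$ and $\psi=(\bp,z-\bp^T\bx)$. Then $\rho$ is the canonical divergence of \cite{NO}. For $\Sigma=\emptyset$ the formula is Kurose's \cite{Ku}.

\begin{thm}\label{exist}{\bf (Pythagorean and Projection Theorem)}
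Let $M$ have piecewise constant curvature, with arbitrary $\Sigma$. Every point has a neighborhood with a Pythagorean divergence $\D$ satisfying {\rm(P$_e$)}, {\rm(P$_m$)} and $C(X,Y,Z)=\D[XY|Z]-\D[Z|XY]$. Moreover $\ell\ne0$ whenever the function $f$, resp.\ $g$, of the curve does not change sign and is not identically zero.
\end{thm}

\begin{proof}
Fix $o\in M$ and put $A=\kappa\Phi'$. If $o\notin\Sigma_0$, then $\kappa$ is constant near $o$ and (\ref{pf}) holds there. If $\Phi'_o=0$, then $\Phi$ is invertible near $o$, and $A$ is smooth because
$$(n-1)\la\xi,AY\ra=\operatorname{tr}\bigl(X\mapsto\Phi^{-1}R(X,Y)\xi\bigr).$$
In that case $d^\nabla A=0$ outside $\Sigma_0$ and in its interior, hence everywhere near $o$, so (\ref{pf}) holds again. If $\Phi_o=0$, we exchange the two bundles and the two arguments of $\D$.

Take a small ball $U\ni o$ with $u>0$ on $U\times U$. For fixed $p$ we have $d_2u=-\kappa\,d_2\rho$ pointwise, so the form $d_2\rho/u$ is closed. Define $\D$ by
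$$d_2\D=\frac{d_2\rho}{u},\qquad \D(p,p)=0.$$
Since $u-1$ vanishes to first order on the diagonal, $\D-\rho$ vanishes to third order. Hence $\D$ is a divergence and reproduces $C$.

Property (P$_e$) follows from (\ref{eplane}), with $\ell=-b/u(p,q)$. To compute $\ell$, write $x(c(t))=a(t)x(q)+b(t)e(q)$, where $a(t)=u(c(t),q)$. From $x\wedge\dot x=f\,x\wedge e$ we get $(b/a)^{\displaystyle\cdot}=f/a^2$. As $b(1)=0$, this gives $\ell=\int_0^1fa^{-2}dt$.

Next take an $m$-curve $c$ from $q$ to $r$. For every $p\in U$,
\begin{equation}\label{int}
\D(p,r)-\D(p,q)=-\int_0^1 g(t)\,\frac{\la x(p),m(t)\ra}{\la x(p),\nu(c(t))\ra}\,dt .
\end{equation}
If $(p,q,r)$ is a right triangle, then $x(p)-u(p,q)x(q)=be(q)$ is annihilated by $m(0)$ and $\nu(q)$. By (\ref{mplane}) it is annihilated by $m(t)$ and $\nu(c(t))$ for all $t$. So we may replace $x(p)$ by $x(q)$ in the integral, and the right side of (\ref{int}) equals $\D(q,r)$.

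Finally, differentiate (\ref{int}) in $p$ at $p=q$, in a direction $X$. The numerator of the derivative of the quotient is $m\wedge\nu$ evaluated on $(\Phi X,x(q))$. By (\ref{mplane}) it equals $\la\Phi X,m(0)\ra$. This is (P$_m$), with $\ell=-\int_0^1g(t)\,u(q,c(t))^{-2}dt$.
\end{proof}

For constant $\kappa\neq0$ we have $\D=-\kappa^{-1}\log(1-\kappa\rho)$.

\begin{rem}
The case $\ell=0$ really occurs, and must be excluded from the implication `critical $\Rightarrow$ orthogonal' in the projection theorem of \cite[\S4.2]{NO}. For the potential $x_1^3/3+x_2^2/2$, the $x_1$-axis is an $m$-curve joining $q=(1,0)$ and $r=(-1,0)$. These points have the same dual coordinates. Hence $d_1\D(q,r)=0$, and $q$ is critical on every submanifold through it, orthogonal or not.
\end{rem}

\begin{exam}\label{leg}
{\bf (Curved wavefronts).} Let $L\subset\R^{2n+1}$ be any Legendre submanifold, so that $dz=\bp^Td\bx$ on $L$. For $\kappa\ne0$ put
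$$x=\exp(-\kappa z)\,(\bx,1),\qquad \nu=\exp(\kappa z)\,(\kappa\bp,\,1-\kappa\bp^T\bx).$$
Then $\la x,\nu\ra=1$, $\la dx,\nu\ra=0$, and $(x,\nu)$ is an immersion. Take $E=\ker\nu$, $E'$ the annihilator of $x$, $\Phi=dx$ and $\Phi'=\kappa^{-1}d\nu$, and define the connections by (\ref{str}). The identity $d^2=0$ shows that this is a quasi-Codazzi structure of constant curvature $\kappa$. We find $h=d\bx^Td\bp+\kappa\,dz^2$ and
$$\D(p,q)=z(p)-z(q)-\kappa^{-1}\log\bigl(1+\kappa\,\bp(q)^T(\bx(p)-\bx(q))\bigr).$$
This extends the logarithmic divergence \cite{W} to multi-valued potentials. At a point where $\bp=0$ and both $d\bx$ and $d\bp$ are singular, neither $\Phi$ nor $\Phi'$ is invertible.
\end{exam}

\section{Rigidity}\label{sec:4}

\subsection{Covariant Taylor coefficients}
We first work on a statistical manifold $(M,h,\nabla,\nabla^*)$ of any signature, and write $X\perp Y$ for $h(X,Y)=0$. Let $\D$ be a function defined near the diagonal. Equip $M\times M$ with the product of $\nabla$ and $\nabla^*$. We denote by
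$$T_{ab}(X_1,\dots,X_a|Y_1,\dots,Y_b)$$
the iterated covariant derivative of $\D$ on the diagonal, where the $X_i$ act on the first point and the $Y_j$ on the second. In each group the leftmost derivative is taken last. Derivatives in different factors commute, and the Taylor series of $\D(\exp_qX,\exp^*_qY)$ is $\sum T_{ab}(X^a|Y^b)/(a!\,b!)$.

Let $\widehat\nabla$ act by $\nabla$ to the left of the bar and by $\nabla^*$ to its right. Duality says that $\widehat\nabla h=0$, and the chain rule gives
\begin{equation}\label{chain}
(\widehat\nabla_ZT_{ab})(X_1,\dots|Y_1,\dots)=T_{a+1,b}(Z,X_1,\dots|Y_1,\dots)+T_{a,b+1}(X_1,\dots|Z,Y_1,\dots).
\end{equation}

\begin{lem}\label{alg}
Let $h$ be a non-degenerate symmetric form on $\R^n$, $n\ge2$.
\begin{enumerate}
\item A polynomial $P(X,Y)$ vanishing whenever $X\perp Y$ is divisible by $h(X,Y)$. The same conclusion holds if only $h(X,X)P$ or $h(Y,Y)P$ vanishes there.
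\item If linear forms $a,b,c$ satisfy $a(X)h(Z,Y)+b(Y)h(Z,X)+c(Z)h(X,Y)\equiv0$, then $a=b=c=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In dual bases $h=\sum x_iy_i$, which is irreducible. For large $k$ write $x_1^kP=hP_1+P_2$ with $P_2$ independent of $y_1$. Where $x_1\ne0$ we can solve $h=0$ for $y_1$, so $P_2=0$. Irreducibility now gives both claims.

(2) The three contractions give $na+b+c=a+nb+c=a+b+nc=0$, a system with determinant $(n+2)(n-1)^2$.
\end{proof}

\subsection{The converse of the Pythagorean theorem}
A finite jet of the Pythagorean identity already determines the curvature.

\begin{prop}\label{jet}
Let $M$ be a connected statistical manifold, and let $\D$ be a function near the diagonal with $T_{11}\not\equiv0$. Suppose that for all $q$ and all $X\perp Y$ in $T_qM$, the points $p_t=\exp_qtX$ and $r_t=\exp_q^*tY$ satisfy
$$\D(p_t,r_t)-\D(p_t,q)-\D(q,r_t)+\D(q,q)=O(t^6).$$
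Then $M$ has constant curvature.
\end{prop}

\begin{proof}
Rescaling $X$ and $Y$ separately, we see that
\begin{equation}\label{van}
T_{ab}(X^a|Y^b)=0\qquad(X\perp Y,\ \ a,b\ge1,\ \ a+b\le5).
\end{equation}

{\em Orders two and three.} By Lemma \ref{alg} (1), there are a function $\lambda$ and $1$-forms $a,b$ with
$$T_{11}=-\lambda h,\quad T_{21}(X,X|Y)=2a(X)h(X,Y),\quad T_{12}(X|Y,Y)=2b(Y)h(X,Y).$$
After polarization, (\ref{chain}) for $T_{11}$ reads
$$a(X)h(Z,Y)+b(Y)h(Z,X)+(a+b+d\lambda)(Z)h(X,Y)=0 .$$
Hence $T_{21}=T_{12}=0$ and $\lambda$ is a non-zero constant. We may assume $\lambda=1$.

{\em Order four.} Put $S=T_{22}$, which is symmetric in each pair. Applying (\ref{chain}) to $T_{21}$ and $T_{12}$ gives
\begin{equation}\label{four}
T_{31}(W,Z,X|Y)=-S(Z,X|W,Y),\qquad T_{13}(X|W,Z,Y)=-S(W,X|Z,Y).
\end{equation}
The Ricci identity is $T_{31}(W,Z,X|Y)-T_{31}(Z,W,X|Y)=-T_{11}(R(W,Z)X|Y)$. It becomes
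\begin{equation}\label{curv}
h(R(W,Z)X,Y)=S(W,X|Z,Y)-S(Z,X|W,Y).
\end{equation}
By (\ref{van}), $S(X,X|Y,Y)=h(X,Y)B(X,Y)$ with $B$ bilinear. For $X\perp Y$, polarization and (\ref{four}) give
$$h(X,X)B(X,Y)=2S(X,X|X,Y)=-2T_{31}(X,X,X|Y)=0.$$
So $B=2\kappa h$ for a function $\kappa$, that is,
$$S(X_1,X_2|Y_1,Y_2)=\kappa\bigl(h(X_1,Y_1)h(X_2,Y_2)+h(X_1,Y_2)h(X_2,Y_1)\bigr).$$
Then (\ref{curv}) says $R=\kappa Q$.

{\em Order five.} Since $T_{12}=T_{21}=0$, the Ricci identity shows that $T_{32}$ and $T_{23}$ are symmetric in each group of arguments. By (\ref{chain}) for $S$,
\begin{equation}\label{five}
T_{32}(Z,X,X|Y,Y)+T_{23}(X,X|Z,Y,Y)=2\,d\kappa(Z)\,h(X,Y)^2 .
\end{equation}
By (\ref{van}), $T_{23}(X,X|Y,Y,Y)=h(X,Y)P(X,Y)$ for a polynomial $P$. For $X\perp Y$, polarization gives $3T_{23}(X,X|X,Y,Y)=h(X,X)P(X,Y)$. This vanishes by (\ref{five}) with $Z=X$ and (\ref{van}). Thus $P$ is again divisible by $h(X,Y)$. The same argument with $Z=Y$ applies to $T_{32}$. So, for new $1$-forms $a,b$,
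$$T_{32}(X^3|Y^2)=3a(X)h(X,Y)^2,\qquad T_{23}(X^2|Y^3)=3b(Y)h(X,Y)^2.$$
Polarize, substitute in (\ref{five}), and divide by $h(X,Y)$:
$$2a(X)h(Z,Y)+2b(Y)h(Z,X)+(a+b-2\,d\kappa)(Z)h(X,Y)=0.$$
Lemma \ref{alg} (2) gives $d\kappa=0$.
\end{proof}

\begin{thm}\label{main}{\bf (Range of the Pythagorean Theorem)}
Let $M$ be a quasi-Codazzi manifold of dimension $n\ge2$ with $M\setminus\Sigma$ dense. The following are equivalent.
\begin{enumerate}
\item Every point has a neighborhood with a Pythagorean divergence.
\item Every point has a neighborhood with a divergence $\D$ such that, for some smooth function $F$, all right triangles in it satisfy $\D(p,r)=F(\D(p,q),\D(q,r))$.
\item $M$ has piecewise constant curvature.
\end{enumerate}
Without the density assumption, {\rm(3)} implies {\rm(1)}, and {\rm(2)} implies that each component of $M\setminus\Sigma$ has constant curvature.
\end{thm}

\begin{proof}
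Theorem \ref{exist} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2) and work near a point outside $\Sigma$. Triangles with a constant leg show that $F(s,0)=s$ and $F(0,s)=s$ for $s$ in an interval with endpoint $0$. Hence
$$F(s,s')=s+s'+c\,ss'+O\bigl((|s|+|s'|)^3\bigr)$$
for a constant $c$. As $\D(p_t,q)$ and $\D(q,r_t)$ are $O(t^2)$, the function $\D-\frac c2\D^2$ satisfies the hypothesis of Proposition \ref{jet}. So the curvature is locally constant outside $\Sigma$, and Lemma \ref{dense} gives (3).
\end{proof}

\begin{exam}\label{sharp}
(1) {\em Density is needed.} Take any non-flat torsion-free connection on $E=TM$, with $\Phi=\mathrm{id}$ and $\Phi'=0$. Then $\D=0$ is a Pythagorean divergence, while $R\ne0=Q$.

(2) {\em The curvature can jump.} In Example \ref{leg} take $\kappa=1$ and the potential $z=\exp(-1/x_1^2)(1+x_2^2)$, near the origin of $\R^2$. Here $\Phi$ is invertible, $h$ is positive definite for $x_1\ne0$, and $\Phi'$ vanishes to infinite order along $x_1=0$. Multiplying $\Phi'$ by $2$ on the side $x_1<0$ gives a smooth quasi-Codazzi structure. Its curvature is $1$ on one side and $1/2$ on the other, and Theorem \ref{exist} applies to it.
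\end{exam}

\subsection{Uniqueness}

\begin{thm}\label{unique}
Two Pythagorean divergences coincide near $(o,o)$ for every point $o\notin\Sigma$ of their common domain.
\end{thm}

\begin{proof}
Call them $\D$ and $\D_0$, and work in a small ball around $o$. For $p=\exp_qX$ with $X\neq0$, put $H=\exp_q^*(X^\perp)$. Then $(p,q,r)$ is a right triangle for $r\in H$. Differentiating the Pythagorean identity at $r=q$ shows that $d_2\D_0(p,q)$, which is non-zero, has kernel $X^\perp$. Dually, $d_1\D$ and $d_1\D_0$ have the same kernel. So $d_1\D=\mu\,d_1\D_0$ off the diagonal, where $\mu$ is smooth and tends to $1$ at the diagonal.

Now move $p$ along the $e$-leg, with velocity $\dot p=\frac{d}{dt}\exp_qtX|_{t=1}$. We get $d_1\D(p,r)\dot p=d_1\D(p,q)\dot p$, and the same for $\D_0$. Hence
\begin{equation}\label{mu}
\mu(p,r)=\mu(p,q)\qquad(r\in H\text{ near }q),
\end{equation}
provided $d_1\D_0(p,q)\dot p\ne0$. This quantity is $h(X,X)+O(|X|^3)$, so by the Morse lemma it is non-zero for a dense set of pairs $(p,q)$. Thus $d_2\mu$ annihilates $X^\perp$ for all pairs, and locally $\mu(p,\cdot)=\chi(\D_0(p,\cdot))$ for a function $\chi$. Then (\ref{mu}) reads
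$$\chi\bigl(\D_0(p,q)+\D_0(q,r)\bigr)=\chi\bigl(\D_0(p,q)\bigr).$$
If also $h(X,X)\ne0$, then $h$ is non-degenerate on $X^\perp$, and the values $\D_0(q,r)$ cover an interval with endpoint $0$. So $\chi'(\D_0(p,q))=0$. By density $d_2\mu=0$. Since a punctured ball is connected, $\mu=1$, and so $\D=\D_0$.
\end{proof}

\section{Geodesic projection}\label{sec:5}

In this section $\Phi$ is invertible. Equivalently, we have a torsion-free connection $\nabla$ and a possibly degenerate $h$ with $C=\nabla h$ symmetric. Let $U$ be a convex normal neighborhood for $\nabla$; every point has arbitrarily small ones. We write $\log_q=\exp_q^{-1}$ and consider the $1$-forms
$$\alpha_p|_q=-h(\log_qp,\,\cdot\,)\qquad(p,q\in U).$$
For non-degenerate $h$, property (P$_e$) means that $d_2\D(p,\cdot)$ is a multiple of $\alpha_p$. Following \cite{AA}, one may also ask for equality.

\subsection{Jacobi operators}
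Along a geodesic $\gamma$ in $U$, identify all tangent spaces by $\nabla$-parallel transport. The velocity becomes a constant vector $v$. Let $h_t$ and $R_t$ be the metric and curvature at $\gamma(t)$, and let $K_s=R_s(\,\cdot\,,v)v$ be the Jacobi operator. Consider the identity
\begin{equation}\label{G}
h_t(K_sX,Y)=h_t(X,K_sY).
\end{equation}

\begin{dfn}
{\em Condition} (G) holds in $U$ if (\ref{G}) holds for all geodesics in $U$, all $s,t$ and all $X,Y$. For positive definite $h$, {\em condition} (G$^\perp$) requires (\ref{G}) only when $h_t(X,v)=h_t(Y,v)=0$.
\end{dfn}

\begin{lem}\label{closed}
All $\alpha_p$ are closed if and only if {\rm(G)} holds. For positive definite $h$, we have $\alpha_p\wedge d\alpha_p=0$ for all $p$ if and only if {\rm(G$^\perp$)} holds.
\end{lem}

\begin{proof}
Fix $\gamma$ and $t$, and put $B=h_t$. On solutions of $J''+KJ=0$ define
$$\omega(J_1,J_2)=B(J_1'(t),J_2(t))-B(J_1(t),J_2'(t)).$$
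Let $\Lambda_s$ be the space of solutions vanishing at $s$. For $p=\gamma(s)$ and $s\ne t$, the vector field $-\log_{\,\cdot}\,p$ has value $(t-s)v$ at $\gamma(t)$. Its derivative along $J(t)$ is $(t-s)J'(t)$ for $J\in\Lambda_s$. Since $\nabla h$ is symmetric,
$$d\alpha_p(J_1(t),J_2(t))=(t-s)\,\omega(J_1,J_2)\qquad(J_1,J_2\in\Lambda_s),$$
and the vectors $J(t)$ fill the tangent space. For the first claim it thus suffices to show that $\omega$ vanishes on every $\Lambda_s$ if and only if every $K_s$ is $B$-symmetric.

If every $K_s$ is $B$-symmetric, then $B(J_1',J_2)-B(J_1,J_2')$ is constant, and it vanishes at $s$ for $J_i\in\Lambda_s$. Conversely, suppose that $\omega$ vanishes on every $\Lambda_s$. In terms of the values and derivatives at $s$, it then has the form
$$\omega(J_1,J_2)=P_s(J_1,J_2)+B_s(J_1',J_2)-B_s(J_2',J_1),$$
with $P_s$ skew, $B_s$ bilinear and $B_t=B$. Differentiate in $s$ and compare coefficients. The terms in $(J_1',J_2')$ show that $B_s$ is symmetric. The terms in $(J_1',J_2)$ give $P_s+\dot B_s=0$, so $P_s=0$ and $B_s=B$. The terms in $(J_1,J_2)$ now say that $K_s$ is $B$-symmetric.

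For the second claim, $\alpha_p\wedge d\alpha_p=0$ means that $d\alpha_p$ vanishes on $v^\perp$. As $K_sv=0$, the Jacobi equation descends to the quotient by $\R v$, which we identify with the $h_t$-orthogonal complement of $v$. Each quotient solution vanishing at $s$ lifts to some $J\in\Lambda_s$ with $J(t)\perp v$. So the same argument applies on the quotient.
\end{proof}

\subsection{The gradient form}

\begin{thm}\label{gradient}{\bf (Integrability Theorem)}
Let $h$ be arbitrary, possibly degenerate. There is a function $\D$ on $U\times U$ with
$$d_2\D(p,q)=-h(\log_qp,\,\cdot\,)$$
if and only if {\rm(G)} holds in $U$. If it vanishes on the diagonal, it is the Ay-Amari divergence
\begin{equation}\label{AAD}
\D(p,q)=\int_0^1t\,h(\dot\gamma,\dot\gamma)\,dt,
\end{equation}
where $\gamma$ is the geodesic from $p$ to $q$. If moreover $h$ is non-degenerate, then near the diagonal the same function satisfies
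$$d_1\D(p,q)=-h(\log^*_pq,\,\cdot\,).$$
In particular, {\rm(G)} holds locally for $\nabla$ if and only if it holds locally for $\nabla^*$.
\end{thm}

\begin{proof}
The equivalence is Lemma \ref{closed} with the Poincar\'e lemma, and (\ref{AAD}) is the integral of $\alpha_p$ along $\gamma$. Assume now (G) and that $h$ is non-degenerate. Fix $q$ and put $\varphi=\D(\cdot,q)$. Along $\gamma$ define the covectors
$$\theta_t=h_t(v,\,\cdot\,),\qquad \Theta_s=\int_s^1\theta_t\,dt.$$
By (G) and $K_sv=0$ we have $\theta_t\circ K_s=0$ for all $s,t$.

{\em Step 1: the differential.} Let $J$ be a Jacobi field with $J(1)=0$. Varying (\ref{AAD}) and integrating by parts, we get
$$d\varphi(J(0))=\int_0^1t\,\bigl(C(J,v,v)+2h(J',v)\bigr)dt=\int_0^1\theta_t\bigl(tJ'(t)-J(t)\bigr)dt.$$
The derivative $(sJ'-J)'=-sK_sJ$ is annihilated by each $\theta_t$. Therefore $d\varphi=-\Theta_0$ at $p$.

{\em Step 2: the Hessian.} Vary $d\varphi(Z)=-\int_0^1h(v,Z)\,dt$ once more, keeping $Z$ parallel along the geodesics and along the path of $p$. The variation of $Z$ at time $t$ is $\int_0^tR_s(v,J)Z\,ds$, and the remaining terms of the integrand add up to $h(J,Z)'$. We may do this at any point $\gamma(a)$, $0\le a<1$, and obtain
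$$\nabla d\varphi=h+H_a,\qquad H_a(X,Z)=\int_a^1\Theta_s\bigl(R_s(J(s),v)Z\bigr)ds,$$
where $J(a)=X$ and $J(1)=0$. In particular $H_a$ is symmetric.

{\em Step 3: $H_0(Y,\cdot)=0$ for $Y=\operatorname{grad}\varphi(p)$.} By (G),
$$h_0(K_sY,X)=h_0(Y,K_sX)=-\Theta_0(K_sX)=0.$$
So $K_sY=0$, and $(1-s)Y$ is a Jacobi field. The identity $\theta_t(R_s(X,v)v)=0$ holds for all geodesics through $\gamma(s)$ near $\gamma$. Differentiate it with respect to $v$ in a direction $Z$, and put $X=Y$. The term containing the variation of $\theta_t$ drops out, leaving $\theta_t(R_s(Y,Z)v+R_s(Y,v)Z)=0$. The first Bianchi identity then gives
\begin{equation}\label{two}
\theta_t(R_s(Z,v)Y)=2\,\theta_t(R_s(Y,v)Z).
\end{equation}
Put $\mu(s)=\Theta_s(R_s(Y,v)\,\cdot\,)$ and $W(a)=\int_a^1(1-s)\mu(s)\,ds$. The Jacobi fields vanishing at $1$ are $(1-s)N(s)Z_0$, where $N(s)$ is smooth and invertible on $[0,1]$. By (\ref{two}), the symmetry of $H_a$ on the pair $Y$, $(1-a)N(a)Z_0$ reads
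$$W(a)N(a)=2\int_a^1(1-s)\mu(s)N(s)\,ds.$$
Differentiating gives $W'N+WN'=2W'N$, that is, $W'=WN'N^{-1}$. Since $W(1)=0$, we have $W\equiv0$, and $H_0(Y,\cdot)=W(0)=0$.

{\em Step 4.} Now let $Y=\operatorname{grad}\varphi$ be the vector field. As $\nabla d\varphi(X,Z)=h(\nabla^*_XY,Z)$, Step 3 says $\nabla^*_YY=Y$. The field $Y$ vanishes at $q$, with linear part the identity. So for $p$ near $q$, locally uniformly in $q$, its trajectory $c(\tau)$ with $c(0)=p$ tends to $q$ as $\tau\to-\infty$. The curve $t\mapsto c(\log(1-t))$ is the $\nabla^*$-geodesic with initial velocity $-Y(p)$, and it tends to $q$ as $t\to1$. Hence $Y(p)=-\log_p^*q$.
\end{proof}

\subsection{The projection property}

\begin{thm}\label{plain}{\bf (Range of the Projection Theorem)}
Let $h$ be positive definite and $n\ge3$. A point has a neighborhood with a divergence satisfying {\rm(P$_e$)} if and only if it has a neighborhood in which {\rm(G$^\perp$)} holds. Such a divergence induces the connections $\nabla$ and $\nabla^*$.
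\end{thm}

\begin{proof}
If (P$_e$) holds, then $\alpha_p$ is a non-zero multiple of $d_2\D(p,\cdot)$ at points $q\ne p$ near $p$. So $\alpha_p\wedge d\alpha_p=0$, and Lemma \ref{closed} gives (G$^\perp$).

Conversely, assume $\alpha_p\wedge d\alpha_p=0$. For a single form, first integrals near such a singular point go back to Reeb and Moussu \cite{Re,Mo}. We need smoothness in $p$ as well, so we give the construction. A local orthonormal frame and $\exp_p$ provide coordinates $y$ centered at $p$, in which
$$\alpha_p=\sum h_{ij}(p,y)\,y_i\,dy_j,\qquad h_{ij}(p,0)=\delta_{ij}.$$
Put $y=rw$ with $(r,w)\in(-\varepsilon,\varepsilon)\times S^{n-1}$. Then $\alpha_p=r\,h(w,w)\,(dr+r^2\beta)$, where $\beta$ is a $1$-form on the sphere depending smoothly on $(p,r)$. The form $dr+r^2\beta$ defines a foliation transverse to the $r$-lines, with $r=0$ as a leaf. Since the sphere is compact and simply connected, lifting paths shows that the nearby leaves are graphs over it. Label each by its value of $r$ over a fixed point of the sphere. This gives a smooth function $F(p,r,w)=r+O(r^2)$, constant on leaves.

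The involution $(r,w)\mapsto(-r,-w)$ preserves the foliation. Replacing $F$ by $\frac12(F(r,w)-F(-r,-w))$, we may assume that it changes the sign of $F$. Then $G=F^2/2$ is a function of $(p,y)$, smooth for $y\ne0$, with $dG\wedge\alpha_p=0$.

It remains to prove smoothness at $y=0$. Expand $G\sim\sum_{k\ge2}G_k$, where $G_k=r^kg_k(p,w)$, $g_k(p,-w)=(-1)^kg_k(p,w)$ and $G_2=|y|^2/2$. Expand also $\alpha_p\sim\sum_{k\ge2}\alpha^{(k)}$, where $\alpha^{(k)}$ has homogeneous polynomial coefficients of degree $k-1$ and $\alpha^{(2)}=\sum y_idy_i$. We have
$$dG_k\wedge\alpha^{(2)}=-\sum_{j<k}dG_j\wedge\alpha^{(k+2-j)}.$$
Suppose that $G_j$ is a polynomial in $y$ for $j<k$. Then every $(y_i\partial_l-y_l\partial_i)G_k$ is a homogeneous polynomial of degree $k$, and so is the spherical Laplacian $\sum_{i<l}(y_i\partial_l-y_l\partial_i)^2G_k$. Hence $g_k$ contains only spherical harmonics of degree at most $k$, and by parity their degrees are congruent to $k$ modulo $2$. Thus $G_k$ is a polynomial, with coefficients smooth in $p$. For each $N$, the remainder $G-\sum_{k\le N}G_k$ is $r^{N+1}$ times a smooth function of $(p,r,w)$, so it is of class $C^N$ in $(p,y)$. Therefore $\D(p,\exp_py):=G(p,y)$ is a smooth divergence satisfying (P$_e$).

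Finally, (P$_e$) and Lemma \ref{alg} give $T_{21}(X,X|Y)=2a(X)h(X,Y)$. By (\ref{chain}), $T_{12}(X|Z,Y)=-a(Z)h(X,Y)-a(X)h(Z,Y)$. Symmetry in $Z,Y$ forces $a=0$. So $T_{21}=T_{12}=0$, which means that $\D$ induces $\nabla$ and $\nabla^*$.
\end{proof}

\begin{exam}
(1) Condition (G) holds for Levi-Civita connections, where $h_t$ is constant and $K_s$ is self-adjoint. It holds for flat connections, where $K_s=0$, and it is preserved under products.

(2) In constant curvature $\kappa\ne0$ we have $K_s=\kappa\,(h_s(v,v)\,\mathrm{id}-v\otimes\theta_s)$. So (G$^\perp$) always holds, while (G) holds only when $\theta_s\wedge\theta_t=0$, that is, when the two connections have the same unparametrized geodesics. Compare \cite{Na} for the simplex.

(3) Take a positive definite statistical structure on $\R_{>0}\times\R^{n-1}$, $n\ge3$, invariant under all Euclidean motions of $\R^{n-1}$. Any $\alpha$-connection of a regular spherically symmetric location-scale family is an example. Each geodesic lies in a half-plane fixed by a copy of $O(n-2)$. Its normal space is the sum of a trivial line and the standard representation. The summands are parallel and $h_t$-orthogonal, and $K_s$ is scalar on each. Hence (G$^\perp$) holds, and a divergence with the projection property exists locally.
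\end{exam}

Within the class (\ref{pf}), where (P$_e$) is always available by Proposition \ref{rho}, we can also decide when one divergence has both projection properties.

\begin{prop}\label{both}
Let $M$ be a quasi-Codazzi manifold satisfying (\ref{pf}) locally, with $M\setminus\Sigma$ dense. A divergence with both {\rm(P$_e$)} and {\rm(P$_m$)} exists near every point if and only if the curvature is piecewise constant.
\end{prop}

\begin{proof}
Sufficiency is Theorem \ref{exist}. Conversely, outside $\Sigma$ the two properties give (\ref{van}) whenever $a=1$ or $b=1$. This suffices for the derivation of (\ref{four}) and (\ref{curv}). For $X\perp Y$ we get $S(X,X|X,Y)=S(X,Y|X,X)=0$, hence $h(R(Y,X)X,X)=0$. By (\ref{pf}) this reads $h(X,X)\la\Phi X,AY\ra=0$, so $A=\kappa\Phi'$ by Lemma \ref{alg}. Now $d^\nabla A=d\kappa\wedge\Phi'=0$ gives $d\kappa=0$, and Lemma \ref{dense} applies.
\end{proof}

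The last steps parallel the characterization of constant curvature by conjugate symmetry and projective flatness in \cite{KO}.

\section{Discussions}\label{sec:6}

\subsection{Remaining cases of the projection theorem}
Our description of the projection theorem is not complete. For $n=2$, condition (G$^\perp$) is empty. The proof of Theorem \ref{plain} then requires the orthogonal trajectories of the geodesics through each point to close up, and we have no curvature criterion for this. That proof also uses definiteness, through the compactness of the spheres. When neither $\Phi$ nor $\Phi'$ is invertible, we have treated only the class (\ref{pf}) and its dual. Finally, for a single divergence to have both (P$_e$) and (P$_m$) on a statistical manifold, either (G) or constant curvature is sufficient, but we do not know a necessary and sufficient condition in general.

\subsection{Conclusion}
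The flatness assumed in \cite{NO} can be weakened to piecewise constant curvature, and for models that are non-degenerate on a dense set it can be weakened no further if the Pythagorean theorem is to hold. The projection theorem reaches beyond this class. Its gradient form is characterized by (G), and its plain form, for positive definite metrics in dimension at least three, by (G$^\perp$).

\end{document}
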